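\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Three-dimensional MJ-singularities]{Three-dimensional singularities with respect to Mather-Jacobian discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\gr}{gr}
\newcommand{\hmld}{\operatorname{mld}_{\mathrm{MJ}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

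\begin{abstract}
Ein and Ishii determined the MJ-canonical and MJ-log canonical singularities of dimension at most two. We determine those of dimension three, by means of a finite list of weights and the two-dimensional classification. The singularities need not be isolated, normal or Newton non-degenerate. In particular, Reid's weight criterion for canonical hypersurface singularities, which is false for threefolds, becomes true once one extra variable is allowed. We also show that no classification by weights exists in any dimension greater than three.
\end{abstract}
\maketitle

\section{Introduction}

The Mather-Jacobian discrepancy, introduced in \cite{dd} and \cite{is}, is defined on every reduced equidimensional scheme $X$ of finite type over an algebraically closed field $k$ of characteristic zero. It leads to MJ-canonical and MJ-log canonical singularities, and to a minimal log discrepancy $\hmld(x;X)$. For local complete intersections, the two classes are the canonical and the semi log canonical singularities.

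Ein and Ishii listed these singularities in dimensions one and two \cite[\S5]{ei}. Their list can be read in terms of weights. Let $(X,x)$ be a complete intersection singularity of dimension $d$. By a \emph{presentation} we mean an isomorphism
$$\widehat\cO_{X,x}\simeq k[[x_1,\ldots,x_n]]/(f_1,\ldots,f_c),\qquad n=d+c,$$
where $n$ may exceed the embedding dimension. It has \emph{type} $(w;e)=(w_1,\ldots,w_n;e_1,\ldots,e_c)$ if every monomial of $f_j$ has weight at least $e_j$ when $x_i$ has weight $w_i$. Let $g_j$ be the part of $f_j$ of weight $e_j$. We call
$$S_i=V(g_1,\ldots,g_c,\ x_i-1)\qquad (i=1,\ldots,n)$$
the \emph{exceptional charts}. A complete intersection surface singularity of embedding dimension at most four is MJ-log canonical unless it has a presentation of one of the types
$$(1,1,1;3),\quad (2,1,1;4),\quad (3,2,1;6),\quad (1,1,1,1;2,2).$$
If it has one, it is MJ-log canonical exactly when the exceptional charts are nodal curves.

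In this paper we obtain the corresponding list in dimension three. Write $|w|=\sum w_i$ and $|e|=\sum e_j$. Let $\cW$ be the finite set of systems $(w_1,\ldots,w_5;e_1,e_2)$ of positive integers with $|w|=|e|\leq 3528$ and
\begin{equation}\label{star}
\sum_j\lfloor\lambda e_j\rfloor>\sum_i\lfloor\lambda w_i\rfloor\qquad\text{whenever}\quad \frac1{\max_j e_j}\leq\lambda<1 .
\end{equation}
A threefold of embedding dimension at least seven is never MJ-log canonical \cite[Proposition 3.3]{ei}, so we leave that case aside.

\begin{thm}\label{main}
Let $(X,x)$ be a singular point of a reduced three-dimensional local complete intersection, with $\emb(X,x)\leq6$. Then $\hmld(x;X)\leq0$ if and only if $(X,x)$ has a presentation of one of the following types:
\begin{enumerate}
\item[(a)] $(w_1,\ldots,w_4;|w|)$, where $w$ is one of Reid's $95$ systems of weights of K3 hypersurfaces;
\item[(b)] a type in $\cW$, where $g_1$ and $g_2$ have no linear terms;
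\item[(c)] $(1,1,1,1,1,1;2,2,2)$.
\end{enumerate}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If there is no such presentation, then $X$ is MJ-log canonical at $x$. It is MJ-canonical at $x$ if and only if, near $x$, it is non singular in codimension one and its transversal singularity along each singular curve is a rational double point.
\item[(ii)] If there is such a presentation, then $X$ is not MJ-canonical at $x$. It is MJ-log canonical at $x$ if and only if every non-empty exceptional chart is a reduced surface whose singularities are in the list of \cite[Theorems 5.4, 5.6]{ei}.
\end{enumerate}
\end{thm}

As in dimension two, the general case is governed by complete intersections.

\begin{cor}\label{general}
Let $(X,x)$ be a singular point of a reduced scheme of pure dimension three, embedded in a non singular variety of dimension $n=\emb(X,x)\leq6$. Let $M$ be defined by $n-3$ general linear combinations of generators of the ideal of $X$. Then \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold for $X$, with the presentations and exceptional charts taken for $M$.
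\end{cor}

Dimension three is the last one in which such a description is possible, even if arbitrary weights and any number of variables are admitted.

\begin{thm}\label{fail}
For every $d\geq4$ there is a normal complete intersection singularity of dimension $d$ with $\hmld(x;X)=0$ that has no presentation of a type $(w;e)$ with positive entries and $|w|\leq|e|$.
\end{thm}

Reid conjectured that weights, taken in all systems of coordinates, detect every non-canonical hypersurface singularity \cite[\S4]{reid}. Ishii and Tomari disproved this \cite{it}. Theorem \ref{main} shows that one extra variable and one extra equation repair the criterion for threefolds. Simple K3 hypersurface singularities were described by Yonemura in the non-degenerate case \cite{yo}, and by Tomari in multiplicity two \cite{to}. Corollary \ref{k3} below covers all simple K3 complete intersections. The singularities with $\hmld\geq d-1$ were classified by Ishii and Reguera \cite{ir}. Surfaces and non-degenerate hypersurfaces in positive characteristic are treated in \cite{is2}.

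We do not tabulate $\cW$, and we do not claim that all of its members are needed.

For the proof we choose a presentation and weights that are optimal, in the spirit of Varchenko's adapted coordinates \cite{va}. If $|w|>|e|$, the weighted tangent cone fails to be log canonical along a subvariety of positive dimension. In \S4 we study the cone along this subvariety and find a second system of weights. In \S5 we use the second system to improve the first, which is a contradiction.

\section{Preliminaries}

We keep the conventions of \cite{ei}; in particular $k$ is uncountable. The maximal ideal at the origin is denoted by $\m$. For a divisorial valuation $v=q\ord_E$ over a non singular variety, $A(v)$ is $q$ times the log discrepancy of $E$.

Let $f=(f_1,\ldots,f_c)$ be elements of $\m\subset k[[x_1,\ldots,x_n]]$. Put $d=n-c$, whatever the dimension of $X=V(f)$ may be. Let $X_m(0)$ be the scheme of $m$-jets of $X$ at the origin, and set
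$$\mu_m(f)=(m+1)d-\dim X_m(0),\qquad \mu(f)=\inf_m\mu_m(f).$$
The number $\mu_m(f)$ depends only on $f$ modulo $\m^{m+1}$. It does not increase under specialization of $f$, because $X_m(0)$ is a cone.

For polynomials we have $\mu(f)=\mld(0;\bA^n,(f)^c)$ by \cite{emy}. If $\mu(f)\geq0$, this pair is log canonical near the origin, so $X$ is reduced of dimension $d$ there. Whenever $X$ is reduced of dimension $d$, we have $\mu(f)=\hmld(0;X)$, and $X$ is MJ-log canonical at the origin if and only if $\mu(f)\geq 0$ \cite[\S2]{ei}.

\begin{lem}\label{val}
Let $v$ be a $\bZ$-valued divisorial valuation centered at the origin, and let $e_j\leq v(f_j)$ be positive integers. Then $\mu(f)\leq A(v)-|e|$.
\end{lem}

\begin{proof}
The maximal divisorial set of $v$ is a closed irreducible cylinder of codimension $A(v)$ in the arc space \cite{elm}. It contains the constant arc at the origin, and $f_j$ has order at least $e_j$ on it. Let $m=\max e_j$. Requiring order at least $m$ for every $f_j$ imposes $cm-|e|$ further equations, which the constant arc satisfies. Hence $nm-\dim X_{m-1}(0)\leq A(v)+cm-|e|$.
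\end{proof}

The next reduction is well known; compare \cite{dd} and \cite{niu}.

\begin{lem}\label{ci}
Let $X$ be reduced of pure codimension $c$ in a non singular affine variety $U$. Let $M$ be defined by general linear combinations $f_1,\ldots,f_c$ of generators of $I_X$. Then $M$ is a reduced complete intersection, and $\hmld(x;M)=\hmld(x;X)$ at a given point $x\in X$.
\end{lem}

\begin{proof}
The first assertion follows from Bertini's theorem. We have
$$\mld(x;U,f_1\cdots f_c)\leq\mld(x;U,I_M^c)\leq\mld(x;U,I_X^c).$$
The outer terms agree, by Bertini's theorem on a log resolution of $I_X\m_x$. Now use inversion of adjunction \cite[Proposition 2.9]{ei}.
\end{proof}

We need the following part of the two-dimensional classification.

\begin{lem}[{\cite[Theorem 5.4]{ei}}]\label{double}
Let $g\in k[[y,z,s]]$ have order two and $\mu(g)<0$. After a linear change of coordinates, the quadratic part of $g$ is a multiple of $y^2$, and the cubic part of $g(0,z,s)$ is a multiple of $z^3$. If this cubic part is non-zero and $ys^2$ does not occur in $g$, then $g$ has type $(3,2,1;6)$.
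\end{lem}

\section{Basic properties of presentations}

From now on a type consists of real numbers $w_i\geq0$ and $e_j>0$. It is \emph{positive} if all $w_i>0$. Its \emph{defect} is $|w|-|e|$. We write $w(f)$ for the least weight of a monomial of $f$.

Suppose that $f_j$ contains the linear term $x_i$ and that $w_i=e_j$. Solving $f_j=0$ expresses $x_i$ as a series of weight at least $w_i$ in the other variables. So we can \emph{eliminate} $x_i$ and $f_j$. The other entries of the type, and the defect, stay the same.

\begin{lem}\label{reduce}
Let $n=c+3\geq6$, and suppose that some $f_j$ has a linear term. From any type of $f$ we obtain, after eliminating one variable and one equation, a type whose defect is no larger.
\end{lem}

\begin{proof}
Let $\lambda\geq0$ be the minimum of $w_i-e_j$ over the pairs such that $x_i$ is a term of $f_j$. Add $\lambda$ to every $w_i$ and $2\lambda$ to every $e_j$. The result is a type, and the defect changes by $(6-n)\lambda\leq0$. A pair attaining the minimum can now be eliminated.
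\end{proof}

\begin{lem}\label{round}
If $f$ has a positive type of defect at most zero, then it has a positive integral type of defect zero. For $(n,c)=(5,2)$ this type can be taken in $\cW$. For $(n,c)=(4,1)$ it can be taken in Reid's list.
\end{lem}

\begin{proof}
Finitely many monomials determine the conditions on a type, so there is a positive integral type of defect at most zero. Choose one with $|w|+|e|$ minimal. Its defect is zero, since otherwise some $e_j>1$ could be lowered.

Let $N$ be its largest entry. For $1/N\leq\lambda<1$, the numbers
$$\lceil(1-\lambda)w_i\rceil=w_i-\lfloor\lambda w_i\rfloor,\qquad \lceil(1-\lambda)e_j\rceil=e_j-\lfloor\lambda e_j\rfloor$$
form a smaller positive type, whose defect must be positive. Taking $\lambda=1/N$ shows that $N=\max e_j$, and we get (\ref{star}). Also $w$ is primitive, since a common divisor $r>1$ would violate (\ref{star}) at $\lambda=1/r$.

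The images of the standard basis in $\bZ^n/\bZ w$ span a simplex of normalized volume $|w|$, with the origin in its interior. The barycentric coordinates of an interior lattice point are the fractional parts $\{\lambda w_i\}>0$ for some $0<\lambda<1$. If $\lambda>1/N$, then a slightly smaller $\lambda'$ satisfies
$$\sum\lfloor\lambda'e_j\rfloor-\sum\lfloor\lambda'w_i\rfloor\leq\sum\{\lambda'w_i\}<1,$$
contrary to (\ref{star}). So $\lambda\leq1/N$, and the point is the origin.

A four-dimensional lattice simplex with exactly one interior lattice point has normalized volume at most $2\cdot42^2=3528$ \cite{akn}. This settles $(n,c)=(5,2)$.

For $n=4$ there are $104$ systems of weights whose simplex has exactly one interior lattice point. They are Reid's $95$ and the following nine \cite{cg}, \cite{ka}:
$$\begin{array}{c|l}
\lambda& w\\ \hline
1/4&(3,7,8,10),\ (3,7,8,18)\\
1/3&(2,5,8,9),\ (5,8,9,11)\\
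2/3&(1,4,7,9),\ (4,7,9,10)\\
3/4&(1,5,6,8),\ (1,5,8,14),\ (5,8,9,22).
\end{array}$$
For each of the nine, put $e=|w|$ and $w_i'=\lceil\lambda w_i\rceil$, with $\lambda$ as shown. Then $|w'|=\lambda e+1<e$. Exactly one $\lambda w_i$ is an integer, and that $w_i$ does not divide $e$. Hence a monomial of $w$-weight at least $e$ has $w'$-weight greater than $\lambda e$. Thus $(w';|w'|)$ is a smaller type of defect zero, and the nine systems do not occur.
\end{proof}

For a positive integral type we use the orbifold charts $\rho_i:\bA^n\to\bA^n$ of the weighted blow-up:
$$x_i=\tau^{w_i},\qquad x_l=\tau^{w_l}y_l\quad(l\neq i).$$
The Jacobian of $\rho_i$ is a constant multiple of $\tau^{|w|-1}$.

\begin{prop}\label{criterion}
Let $(X,x)$ have a presentation of a positive integral type of defect zero.
\begin{enumerate}
\item[(i)] $X$ is MJ-log canonical at $x$ if and only if every non-empty $S_i$ is reduced of pure dimension $d-1$ and MJ-log canonical.
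\item[(ii)] Suppose that this holds and that only one divisor $E$ over $x$ has MJ-log discrepancy zero. Then the graded ring $\gr_E\cO_{X,x}$ of $\ord_E$ is isomorphic to $k[x_1,\ldots,x_n]/(g_1,\ldots,g_c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the condition fails for $S_i$. Then there are a divisorial valuation $v'$ over the space with coordinates $y_l$, and positive integers $e_j'\leq v'(g_j|_{x_i=1})$, such that $A(v')<|e'|$. Extend $v'$ monomially by giving $\tau$ a value $N\geq\max e_j'$, and let $v$ be the image of this valuation under $\rho_i$. Then
$$A(v)=N|w|+A(v'),\qquad v(f_j)\geq Ne_j+e_j'.$$
Lemma \ref{val} gives $\mu(f)<0$.

For the converse, it is enough to treat all sufficiently high truncations of $f$, so we may assume that the $f_j$ are polynomials. The cone $V(g)$ is a reduced complete intersection, and hence so is $X$. Let $X_i$ be defined by the $\tau^{-e_j}\rho_i^*f_j$. Near $S_i=X_i\cap\{\tau=0\}$ it is a reduced complete intersection, and $(X_i,S_i)$ is MJ-log canonical by \cite[Corollary 4.1]{ei}. Since $|w|=|e|$, adjunction shows that a generator of $\omega_X$ pulls back to a generator of $\omega_{X_i}(S_i)$. On complete intersections the dualizing sheaf computes the MJ-discrepancies. Every divisor over $x$ lifts to some $X_i$ with center in $S_i$, so its log discrepancy is non-negative; see \cite[Proposition 5.20]{km}. This proves (i).

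In the situation of (ii), the $g_j$ form a regular sequence. So $k[x_1,\ldots,x_n]/(g)$ is the graded ring of the weight filtration on $\cO_{X,x}$, and it is reduced. By the same adjunction, its irreducible components give distinct divisors of log discrepancy zero on the weighted blow-up of $X$. Therefore it is a domain, and the filtration is given by a multiple of $\ord_E$.
\end{proof}

\section{Weighted cones}

In this section the variables have fixed positive integral degrees, and ``homogeneous'' refers to these degrees. The words ``weight'' and ``type'' refer to a second system, which we are looking for.

\begin{defn}
A system of $n-3$ homogeneous equations in $n$ variables is \emph{unstable} if it acquires a type of defect at most zero after a sequence of the following operations:
\begin{itemize}
\item a homogeneous change of the coordinates or of the equations;
\item the adjunction of a variable $u$ and an equation $u-h$, where $h$ is non-constant and homogeneous;
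\item the elimination of a variable by an equation in which it is a linear term.
\end{itemize}
The type need not be positive. The operations do not change the graded quotient ring.
\end{defn}

\begin{lem}\label{curve}
Let $g_1,g_2\in k[x,y,z,s,t]$ be homogeneous elements of $I=(x,y,z,s)$. If $\mu(g_1|_{t=1},g_2|_{t=1})<0$, then $(g_1,g_2)$ is unstable.
\end{lem}

\begin{proof}
Put $R=k[t]$ and $K=k(t)$. The coefficients of a homogeneous polynomial over $R$ are monomials in $t$, so of any two of them one divides the other. A homogeneous linear form over $R$ that is not divisible by $t$ can be used as a coordinate. For these reasons all the changes below are homogeneous. The variable $t$ has weight zero unless we say otherwise.

We use the following observation three times.
\begin{enumerate}
\item[($\dagger$)] Suppose that an integral type has defect one, and that the parts of $g_1$ and $g_2$ of the prescribed weights are $t^iG$ and a polynomial multiple of $G$. Then the system is unstable.
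\end{enumerate}
Indeed, adjoin a variable equal to $G$, give it the weight of $G$ plus one, and substitute it in both parts. The new variable and its equation raise the defect by one. The weights of $g_1$ and $g_2$ each rise by one.

\smallskip
{\bf Step 1.} If $g_1,g_2\in I^2$, give $x,y,z,s$ weight one. Otherwise the linear parts over $K$ have rank one, and we may assume
$$g_1\equiv t^ax,\qquad g_2\equiv0\pmod{I^2}.$$
Then $K[[x,y,z,s]]/(g_1)=K[[y,z,s]]$, and $x$ has order at least two in this ring. Let $\bar g$ be the image of $g_2$. If $\bar g$ has order at least three, we have the type $(2,1,1,1;2,3)$.

Otherwise Lemma \ref{double} applies at $t=1$, and hence over $K$ by homogeneity. We may assume that the quadratic part of $\bar g$ is a multiple of $y^2$, and that the cubic part of $\bar g(0,z,s)$ is a multiple of $z^3$.

Suppose that this cubic part vanishes. We have the type $(2,2,1,1;2,3)$. Write the part of $g_1$ of weight two as $t^iG$ with $t\nmid G$. The part of $g_2$ of weight three vanishes when $G=0$ is solved for $x$. So it is divisible by $G$, and ($\dagger$) applies.

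In the remaining case choose $\eta\in K$ so that the change $\tilde y=y-\eta s^2$ removes the term $ys^2$. Let $v$ be the monomial valuation with values $3,2,1$ on $\tilde y,z,s$. Then $v(\bar g)\geq6$.

\smallskip
{\bf Step 2.} We also have $v(x-\xi s^2)\geq3$ for some $\xi\in K$. An $R$-linear change of the pair $x,y$ gives coordinates, called $x,p$, with $v(x)\geq3$ and $v(p-\eta' s^2)\geq3$ for some $\eta'\in K$. There are two cases.
\begin{enumerate}
\item[(A)] $\eta'\in R$. We take $u=p-\eta's^2$ as a coordinate in place of $p$. From now on $p$ stands for $s^2$, and $b=\delta=0$.
\item[(B)] $\eta'\notin R$. After scaling $p$ we have $\eta'=t^{-b}$ with $b\geq1$. We adjoin $u=t^bp-s^2$, and put $\delta=1$.
\end{enumerate}
In both cases $s^2=t^bp-\delta u$. Give $x,u,p,z,s$ the weights $3,3,2,2,1$. The sum of the weights of the variables, less the weight of the adjoined equation in case (B), is $9$.

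Expand polynomials in the $R$-basis of monomials in $x,u,p,z,s$ of degree at most one in $s$. The graded ring of the weight filtration is
$$B=R[x,u,p,z,s]/(t^bp-s^2),$$
and $B\otimes K=K[x,u,z,s]$ maps onto the graded ring $K[\tilde y,z,s]$ of $v$. This map is injective in weights below three. Since $g_1\notin I^2$, it follows that
$$g_1=t^iG+G_4+(\text{weight}\geq5),$$
$$G=\alpha x+\beta u+s\ell,\qquad G_4=s(\alpha_1x+\beta_1u)+Q.$$
Here $t\nmid G$, $(\alpha,\beta)\neq(0,0)$, and $\ell$ and $Q$ are a linear and a quadratic form in $p,z$ over $R$. Thus $G$ generates the kernel of the map above. As $g_2\in I^2$ and $v(\bar g)\geq6$, we get
$$g_2=H_4+(\text{weight}\geq5),\qquad H_4=\gamma t^isG\ \text{ in }B\otimes K,\quad \gamma\in K.$$

A non-zero linear form in $p,z$ is not a zero divisor of $B/tB$. Hence an element of $B$ of weight five in the kernel has the form $\ell'G$, where $\ell'$ is a linear form in $p,z$ \emph{over $R$}.

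If $\gamma\in R$, replace $g_2$ by $g_2-\gamma sg_1$. It now has weight at least five, and its part of weight five is $\ell'G$. The defect is $9-3-5=1$, so ($\dagger$) applies.

We may therefore assume, after scaling $g_2$, that $\gamma=t^{-h}$ with $h\geq1$. Then
\begin{equation}\label{H4}
H_4=t^{i-h}\bigl(s(\alpha x+\beta u)+t^bp\ell\bigr).
\end{equation}
The polynomial $sg_1-t^hg_2$ has weight at least five, and its part of weight five is some $\ell'G$. Comparing the coefficients of $x$, $u$ and $s$ gives
\begin{equation}\label{c1}
t^b\alpha_1p\equiv\alpha\ell',\qquad
t^b\beta_1p-\delta t^i\ell\equiv\beta\ell',\qquad
Q\equiv\ell\ell'\pmod{t^h}.
\end{equation}

\smallskip
{\bf Step 3: case (A).} Here $t\nmid sG$, so $i\geq h\geq1$.

Suppose that $\alpha$ or $\beta$ is a unit. We may assume $G=x$, and we raise the weight of $x$ to four. The part of $g_1$ of weight four is $t^{i'}G'$, with $t\nmid G'$ and $G'$ linear in $x$. Now $g_2$ has weight at least five, and $v(\bar g)\geq6$ shows that $G'$ divides its part of weight five. The defect is $10-4-5=1$, so ($\dagger$) applies.

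Otherwise $t$ divides $\alpha$ and $\beta$, and by (\ref{c1}) also $\alpha_1$ and $\beta_1$. Every basis monomial of weight at least five lies in $(x,u,p,z)^2$. So the system has type $(2,2,2,1,1;4,4)$ in $(x,u,z,s,t)$.

\smallskip
{\bf Step 4: case (B).} We substitute $u=t^bp-s^2$ back, and find a type in $(x,p,z,s,t)$. There are five cases.

(B1) $\alpha$ or $\beta$ is a unit. Then $i\geq h\geq1$ by (\ref{H4}), and $t$ divides $\ell'$ and $Q$ by (\ref{c1}).

In the other cases $t$ divides $\alpha$ and $\beta$ but not $\ell$. The second congruence of (\ref{c1}) then gives $i\geq1$.

(B2) $t$ divides $H_4$.

In the last three cases $t\nmid H_4$, so that $h=i+r$, where
$$r=\min(\ord_t\alpha,\ord_t\beta,b)\geq1.$$

(B3) $\ord_t\alpha=r$. By the first congruence, $t^i$ divides the coefficient of $z$ in $\ell'$. By the second, $t^r$ then divides the coefficient of $z$ in $\ell$. Hence $\ell\in(p,tz)$ and, as $h\geq2$, also $Q\in(p,tz)^2$.

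(B4) $\ord_t\alpha>r$ and $t\mid\alpha_1$.

(B5) $\ord_t\alpha>r$ and $\alpha_1$ is a unit. The first congruence gives $b>r$, so $b\geq2$.

The terms of $g_1$ and $g_2$ of weight at least five lie in
$$(x,u)(x,u,p,z)+(s,p,z)(p,z)^2 .$$
From this and the formulas for $G$, $G_4$ and $H_4$ we read off the following types.
$$\begin{array}{c|c|c|c}
&\text{weights of }(x,p,z,s,t)&\text{weight of }u&\text{weights of }(g_1,g_2)\\ \hline
\text{(B1)}&(2,1,1,1,1)&2&(3,3)\\
\text{(B2)}&(4,3,3,2,1)&4&(6,7)\\
\text{(B3)}&(4,3,2,2,1)&4&(6,6)\\
\text{(B4)}&(3,3,3,2,1)&4&(6,6)\\
\text{(B5)}&(5,4,4,3,1)&6&(8,9)
\end{array}$$
Each has defect zero.
\end{proof}

To apply this lemma we need a non singular invariant curve.

\begin{lem}\label{orbit}
Let $Z$ be the spectrum of a positively graded normal domain of dimension two, with klt singularities. Then either some one-dimensional $\bG_m$-orbit has non singular closure, or $Z$ is the singularity $E_8$.
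\end{lem}

\begin{proof}
We may assume that the action is effective. The ring is then $\bigoplus_m H^0(\bP^1,\lfloor mD\rfloor)$, where $D=aP_0+\sum(p_i/r_i)P_i$ has positive degree, $a\in\bZ$, and the $p_i/r_i$ are reduced fractions in $(0,1)$ \cite{pi}. The klt condition is $\sum(1-1/r_i)<2$. The orbit over a point with denominator $r$ has non singular closure if $\deg\lfloor rD\rfloor\geq0$, since some function of degree $r$ does not vanish on it.

Suppose that this degree is negative for $r=1$ and for all the $r_i$. With one or two fractional points we would have $\deg\lfloor r_1D\rfloor=\lfloor r_1\deg D\rfloor\geq0$. So there are three, we may take $r_1=2$, and $a=-1$. The condition for $r=2$ makes the other two fractions smaller than $1/2$, so one of them is $1/3$. The condition for $r=3$ leaves $1/4$ and $1/5$ for the last one. For $1/4$ we would have $\deg\lfloor4D\rfloor=0$. The fractions are therefore $1/2,1/3,1/5$, and $Z$ is $E_8$.
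\end{proof}

\begin{prop}\label{cone}
Let $g_1,g_2$ be non-constant homogeneous polynomials in five variables. Assume that $\deg g_1+\deg g_2$ is less than the sum of the degrees of the variables, and that $\mu(g_1,g_2)\leq0$. Then $(g_1,g_2)$ is unstable.
\end{prop}

\begin{proof}
Suppose that it is not. If an equation has a linear term, eliminate it. We are left with $c\leq2$ equations in $n=3+c$ variables. They have no linear terms, because $\mu\leq0$. Let $X_0$ be their zero scheme.

\smallskip
{\bf Step 1.} If $c=1$, the equation has order at most three; otherwise it has type $(1,1,1,1;4)$.

Let $c=2$. The following statements hold for every choice of homogeneous equations. Both equations have order two, because the type $(1,1,1,1,1;2,3)$ is excluded. In particular their quadratic parts are not proportional. They have no common linear factor either, because of the type $(2,1,1,1,1;3,3)$. Thus $X_0$ has dimension three and multiplicity four.

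Moreover, each pair $(\bA^5,g_j)$ is log canonical. If it were not, no restriction of $g_j$ to a three-dimensional linear subspace would be log canonical. Apply Lemma \ref{double} to general restrictions, and complete the square and the cube. In homogeneous coordinates we get either $g_j=y^2+h$ with $\ord h\geq4$, or
$$g_j=y^2+z^3+zh_1+h_2,\qquad \ord h_1\geq4,\quad\ord h_2\geq6.$$
These give the types $(2,1,1,1,1;4,2)$ and $(3,2,1,1,1;6,2)$, both of defect zero.

\smallskip
{\bf Step 2.} Let $g$ be the product of the equations and $\lambda\leq1$ its log canonical threshold. Use the charts $\rho_i$ for the grading. By homogeneity, $\tau\cdot(g|_{x_i=1})^\lambda$ is log canonical. So a divisorial valuation $v$ centered at the origin, lifted to a chart, satisfies
$$A(v)-\lambda v(g)\geq\Bigl(\sum\deg x_l-\lambda\deg g\Bigr)v(\tau)>0.$$
Since $\mld(0;\bA^n,g)\leq\mu\leq0$, we have $\lambda<1$.

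Let $Z$ be the minimal log canonical center of $(\bA^n,g^\lambda)$. It is $\bG_m$-invariant and has positive dimension. By Kawamata's subadjunction it is normal, and klt for some boundary \cite[Theorem 7.2]{fg}. In particular it is Cohen-Macaulay. The pair $(\bA^n,g)$ is not log canonical along $Z$, so $Z\subset X_0$ by Step 1. By Lemma \ref{val}, the equations have $\mu<0$ at every point of $Z$.

A non singular invariant curve in $Z$ would be the $t$-axis in suitable homogeneous coordinates. Along this axis, away from the origin, $X_0$ is \'etale locally a product. Lemma \ref{curve} would then apply, after adjoining a variable if $c=1$. Hence $Z$ contains no such curve. In particular $Z$ is singular, and its dimension is two or three.

\smallskip
{\bf Step 3.} Suppose $\dim Z=3$. Then $X_0$ is not reduced along $Z$, so $2\mult_0Z\leq\mult_0X_0$. Therefore $c=2$ and $\mult_0Z=2$. Being Cohen-Macaulay, $Z$ has ideal $(x,q)$, with $x$ a coordinate and $q\in\m^2$. The quadratic parts of $g_1,g_2$ are not both divisible by $x$. So, after changing $q$ and the equations, $g_1=q$ and $g_2=ax$. Non-reducedness gives $a\in(x,q)$, and a further change makes $g_2$ divisible by $x^2$. This contradicts Step 1.

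Suppose $\dim Z=2$. By Lemma \ref{orbit}, $Z$ is $E_8$, so $\cO_Z$ is factorial. Return to five variables. The ideal of $Z$ is $J=(x,y,q)$ with $q\in(z,s,t)^2$. Give $x,y,z,s,t$ the weights $2,2,1,1,1$. Their sum is $7$, and $J$ has weight at least two.

The classes of $g_1,g_2$ in the free module $J/J^2$ are dependent, as $\mu<0$ along $Z$. So $g_j\equiv a_j\ell\pmod{J^2}$ with homogeneous $a_j$ and $\ell\in J$. If $a_1,a_2\in\m$, adjoin $u=\ell$ with weight three. The three equations have weights at least $2,4,4$, so the defect is zero.

Otherwise we may assume $g_2\in J^2$. If $g_1\in\m J$, the equations have weights at least $3,4$, and the defect is again zero.

In the last case $J/(J^2+(g_1))$ is free of rank two, and $g_2$ defines a binary quadratic form over $\cO_Z$. The form is degenerate, because $X_0$ does not have a normal crossing double point at a general point of $Z$. By factoriality, $g_2\equiv a\ell'^2$ modulo $J^3+(g_1)$, with $\ell'\in J$. Adjoin $u=\ell'$ with weight three. The equations have weights at least $2,2,6$, so the defect is zero. Every case has led to a contradiction.
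\end{proof}

\section{Three-dimensional MJ-singularities}

\begin{thm}\label{exist}
Let $(X,x)$ be a reduced three-dimensional complete intersection singularity with $\emb(X,x)\leq5$ and $\hmld(x;X)\leq0$. Then it has a presentation in five variables with a positive type of defect at most zero.
\end{thm}

\begin{proof}
{\bf Step 1: reduction to an isolated singularity.} Fix a presentation $f=(f_1,f_2)$, an integer $m$ with $\mu_m(f)\leq0$, and $N>\max(m,3528)$. Truncate $f$ in degree $N$ and add general forms of degree $N+1$. This gives an isolated singularity $f'$ with $\mu_m(f')\leq0$.

If the theorem holds for $f'$, then by Lemma \ref{round} a change of coordinates and equations gives $f'$ a type in $\cW$. The same change gives $f$ the same type. So we assume that the singularity is isolated. We also assume, for a contradiction, that all its positive types in five variables have positive defect.

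\smallskip
{\bf Step 2: an optimal type.} Consider all presentations in five variables with $f_2\in\m^2$, and all their types with $w_i\geq1$ and $e_j\geq1$. An isolated complete intersection singularity is finitely determined \cite{gp}. So every such type occurs for polynomials of a fixed bounded degree. These have finitely many possible supports, and the types therefore form a finite union of rational polyhedra. In particular the defect attains a minimum $a>0$.

We claim that $e_2$ is bounded on the types of defect $a$. Otherwise, for one polynomial presentation, a direction of recession gives numbers $w_i'\geq0$, $e_1'\geq0$, $e_2'>0$ with
$$w'(f_j)\geq e_j',\qquad |w'|=e_1'+e_2'.$$
Let $L$ be defined by the variables with $w_i'>0$. Then $f_2$ vanishes on $L$.

Suppose that the origin is isolated in $X\cap L$. If $L=0$, then $w'$ is positive, which contradicts our assumption. Otherwise $L$ is a line and $e_1'=0$. Giving its coordinate and $f_1$ the same small weight again yields a positive type of defect zero.

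So $L$ contains a point $P$ at which the Jacobian matrix of $f$ has rank two. A minor, say with respect to $x_i,x_l$, is non-zero at $P$ and so has $w'$-weight zero. This gives $w_i'+w_l'\geq e_1'+e_2'=|w'|$, and $\dim L\geq3$.

If $e_1'>0$, then $L\subset X$, which is impossible for a normal singular germ. If $e_1'=0$, the same argument with a derivative of $f_2$ shows that $L$ is a hyperplane. Then $f_2=x_ih$ with $h\in\m$, and $X$ is singular along $V(f_1,x_i,h)$. This proves the claim.

Choose a presentation and a rational type of defect $a$ with $e_2$ maximal.

\smallskip
{\bf Step 3: improving the type.} Let $g_j$ be the part of $f_j$ of weight $e_j$. By minimality of $a$, neither $g_j$ is a multiple of the other. The family $\tau^{-e_j}f_j(\tau^{w_1}x_1,\ldots,\tau^{w_5}x_5)$, with denominators cleared, specializes $f$ to $g$. So $\mu(g)\leq0$.

By Proposition \ref{cone}, $g$ is unstable for the grading $w$. The eliminations of Lemma \ref{reduce} are homogeneous. Hence $k[x]/(g)$ has a homogeneous presentation $\tilde g$ in five variables, with a type $(w';e')$ of defect at most zero. Recall that $w_i'\geq0$ and $e_1',e_2'>0$. All the variables of $\tilde g$ have $w$-degree at least one.

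If $g_1\in\m^2$, then $g$ and $\tilde g$ are both minimal presentations. If $g_1\notin\m^2$, we may assume that $f_1=x_5$ and that $f_2$ does not involve $x_5$. We are then free to make $w_5=e_1$ equal to the degree of the redundant variable of $\tilde g$. In either case $\tilde g$ is obtained from $g$ by a homogeneous change of coordinates and a homogeneous invertible matrix acting on the equations. Apply the same changes to $f$. We get a presentation $\tilde f$ of type $(w;e)$ with leading parts $\tilde g$.

For small $\varepsilon>0$, the presentation $\tilde f$ has type
$$(w+\varepsilon w';\ e+\varepsilon e'),$$
whose defect is at most $a$. If $e_1\neq e_2$, the matrix is diagonal modulo $\m$, so $\tilde f_2\in\m^2$. Suppose $e_1=e_2$ and neither equation lies in $\m^2$. Their linear parts are proportional, so we can move one into $\m^2$ by subtracting a multiple of the equation with the larger new weight.

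In all cases we obtain an equation in $\m^2$ whose weight exceeds $e_2$. This contradicts the choice made in Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{general}]
A presentation of a listed type gives $\hmld(x;X)\leq0$, by Lemma \ref{val}.

Conversely, assume $\hmld(x;X)\leq0$. If $\emb(X,x)=6$, a minimal presentation has type (c). Otherwise Theorem \ref{exist} and Lemma \ref{round} give a type in $\cW$. If some $g_j$ has a linear term, we eliminate it and apply Lemma \ref{round} again, obtaining (a). If not, we have (b).

Statement (ii) follows from Proposition \ref{criterion} and the classification of surfaces.

In (i) we have $\hmld(x;X)\geq1$, so $X$ is MJ-log canonical at $x$. For MJ-canonicity it remains to consider divisors whose centers have positive dimension. They are detected on general hyperplane sections, by inversion of adjunction and Bertini's theorem on a log resolution of the ideal of $X$. By \cite[Theorem 5.3]{ei}, such a section is MJ-canonical exactly when it has at worst rational double points.

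The corollary follows from the same arguments and Lemma \ref{ci}.
\end{proof}

A simple K3 singularity is log canonical and has exactly one divisor of log discrepancy zero. Theorem \ref{main} and Proposition \ref{criterion} therefore give the following.

\begin{cor}\label{k3}
Let $(X,x)$ be a simple K3 complete intersection singularity, and let $E$ be its divisor of log discrepancy zero. Then $\gr_E\cO_{X,x}$ is a weighted complete intersection of type \textup{(a)}, \textup{(b)} or \textup{(c)}. If $X$ is a hypersurface, it is of type \textup{(a)} or \textup{(b)}.
\end{cor}

\begin{exmp}
Type (b) is needed even for hypersurfaces. The following singularity is of the kind found by Ishii and Tomari \cite{it}. Let $q=x_1x_2+x_3^2$, let $h$ be general of degree six for the weights $(1,1,1,2)$, and let $X=V(q^2+h)\subset\bA^4$.

The presentation $(u-q,\ u^2+h)$ has type $(1,1,1,2,3;2,6)$. The cone $V(q,u^2+h)$ is irreducible, and its charts have only $A_1$ singularities. By inversion of adjunction, $X$ has exactly one divisor of log discrepancy zero. Its graded ring has embedding dimension five. By Proposition \ref{criterion}, $X$ has no presentation of type (a).
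\end{exmp}

Finally we show that the dimension cannot be raised.

\begin{proof}[Proof of Theorem \ref{fail}]
Let $n=d+3$, and arrange six of the $n$ coordinates in a $2\times3$ matrix $P$. Let $\Delta$ be the column of its signed maximal minors, so that $P\Delta=0$. Let $C$ be a column of three general forms of degree $d-1\geq3$, and put
$$X=V(\Delta-C)\subset\bA^n,\qquad T=V(\Delta,\ PC)\subset\bA^n.$$

If the entries of $C$ are treated as independent variables, the five equations of $T$ define a variety of complexes in $\bA^9$. It has codimension three, is reduced, and has rational singularities \cite{ke}, \cite{ds}. The evaluation map from $(\bA^n\setminus0)\times\{\text{all }C\}$ to $\bA^9$ is smooth. So for general $C$, the scheme $T\setminus0$ has dimension $d$ and rational singularities.

The five equations are the Pfaffians of a skew-symmetric $5\times5$ matrix, and their degrees are $2,2,2,d,d$. By \cite{be}, $T$ is Gorenstein, and the last shift in its resolution is $d+3=n$. Thus $T$ is a normal cone, and $E=\operatorname{Proj}\cO_T$ has canonical singularities and $K_E\sim0$. Also $T$ is not a complete intersection, since its three quadrics define a subvariety of codimension two.

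The entries of $PC=P(C-\Delta)$ lie in the ideal of $X$. So the tangent cone of $X$ is a subscheme of the integral scheme $T$. Its dimension is at least $d$, and hence it equals $T$. It follows that $(X,0)$ is a normal complete intersection of dimension $d$.

Let $\pi:X'\to X$ be the blow-up of the origin. Its exceptional divisor is $E$, and $K_E\sim0$ gives $K_{X'}+E=\pi^*K_X$. By inversion of adjunction, $(X',E)$ is plt near $E$ \cite[Theorem 5.50]{km}. So $\hmld(0;X)=0$, and $E$ is the only divisor over the origin with log discrepancy zero.

Suppose that $X$ had a presentation of a positive type of defect at most zero. By Lemma \ref{round} and Proposition \ref{criterion}, $\gr_E\cO_{X,0}=\cO_T$ would be a complete intersection. This is a contradiction.
\end{proof}

\end{document}
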